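\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\C}{\mathcal{C}}
\newcommand*{\bigO}{\mathcal{O}}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\mr}[1]{\mathring{#1}}
\newcommand*{\cub}{\mathfrak{u}}
\newcommand*{\dist}{\mathfrak{d}}
\newcommand*{\uo}[1]{u_{#1}^{\mathrm{out}}}
\newcommand*{\ui}[1]{u_{#1}^{\mathrm{in}}}
\newcommand*{\Ui}[1]{U_{#1}^{\mathrm{in}}}
\newcommand*{\uapp}{u^{\mathrm{app}}_{[K]}}

\title[Viscous Burgers at shock formation]{A short proof of the matched expansion for viscous Burgers at nondegenerate shock formation}
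\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Chaturvedi and Graham described weakly viscous solutions of the Burgers equation to all orders, up to the formation of a nondegenerate shock, by a matched asymptotic expansion.
  We give a short proof of their theorem.
  Hopf's formula shows that a suitably rescaled solution is jointly smooth in the viscosity and the scaling parameter, even where these vanish.
  The outer and inner expansions are the Taylor series of this one function in the two parameters, and the error bound is Taylor's theorem.
  The argument also yields the higher H\"older bounds that Chaturvedi and Graham predicted.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Burgers equation
\begin{equation}
  \label{eq:Burgers}
  \partial_t u^\nu + u^\nu \partial_x u^\nu = \nu \partial_x^2 u^\nu, \quad x \in \R,
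\end{equation}
with small viscosity $\nu \geq 0$.
Starting from smooth data, the inviscid solution $u^0$ typically steepens until its slope becomes infinite, while the viscous solutions stay smooth.
Chaturvedi and Graham~\cite{CG} approximated $u^\nu$ to every order in $\nu$ up to this moment by gluing two asymptotic expansions.
We reprove their theorem by showing that the two expansions are Taylor series of a single smooth function.

\subsection{Background}
Hopf~\cite{Hopf} and Cole~\cite{Cole} reduced \eqref{eq:Burgers} to the heat equation, and thereby wrote $u^\nu$ as a ratio of two integrals.
Where $u^0$ is smooth, the phase in these integrals has a nondegenerate minimum, and Laplace's method expands $u^\nu$ in powers of $\nu$; see \cite[Chapter~4]{Whitham}.
At the birth of a shock the minimum degenerates and this expansion fails.

Matched asymptotics overcome such failures by using different expansions in different regions.
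Il'in~\cite{Ilin90, Ilin92} carried this out to all orders for convex scalar conservation laws in a time strip containing the birth of a shock.
Goodman and Xin~\cite{GX} treated established shocks in systems.
For Burgers up to the first singular time, \cite{CG} gives an explicit approximate solution with precise error bounds.

The proof in \cite{CG} has three stages.
It first expands each outer term in homogeneous functions by solving a hierarchy of transport equations.
It next builds the inner terms by barriers and compactness.
Finally, it estimates the residual of the glued solution and closes a bootstrap in $H^1$.
We replace all three stages by one smoothness statement, Proposition~\ref{prop:smooth}.

\subsection{Setup}
We adopt the hypotheses of \cite{CG} on the initial data $\mr{u}$:
\begin{enumerate}[label = \textnormal{(H\arabic*)}, leftmargin = 4em, itemsep = 2pt]
\item \label{H1} $\mr{u} \in \C^\infty(\R)$;
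\item \label{H2} $\mr{u}$ equals a constant $\mr{c}$ outside some interval $[-\mr{L}, \mr{L}]$;
\item \label{H3} $\mr{u}'$ has a negative minimum, attained at exactly one point $\mr{x}$;
\item \label{H4} $\mr{u}'''(\mr{x}) > 0$.
\end{enumerate}
A translation and a Galilean boost let us assume that $\mr{x} = \mr{u}(\mr{x}) = 0$.
We start the evolution at the time $t_0 \coloneqq 1/\mr{u}'(0) < 0$:
\begin{equation}
  \label{eq:data}
  u^\nu(t_0, \cdot) = \mr{u} \quad \text{for all } \nu \geq 0.
\end{equation}
Then $u^0$ is smooth for $t_0 \leq t < 0$, and its slope first blows up at $(t, x) = (0, 0)$.
For $\nu > 0$, $u^\nu$ denotes the bounded classical solution.

Away from the origin, one expects an \emph{outer} expansion of $u^\nu$ in powers of $\nu$.
Near the origin, one expects an \emph{inner} expansion in powers of $\nu^{1/4}$ whose coefficients depend on
\begin{equation*}
  T \coloneqq \nu^{-1/2} t \quad \text{and} \quad X \coloneqq \nu^{-3/4} x.
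\end{equation*}
The approximate solution $\uapp$ of \cite{CG} joins the first $K + 1$ terms of the two expansions with a cutoff.
We recall its exact definition in Section~\ref{sec:overview}.

\subsection{Results}
The following is the main theorem of \cite{CG}.
\begin{theorem}
  \label{thm:rough}
  Assume \ref{H1}--\ref{H4} and fix $K \in \Z_{\geq 0}$.
  There is a constant $C(K, \mr{u})$ such that
  \begin{equation*}
    \big\|u^\nu - \uapp\big\|_{L^\infty([t_0, 0) \times \R)} \leq C(K, \mr{u}) \, \nu^{(K + 2)/5} \quad \text{for all } \nu \in (0, 1].
  \end{equation*}
  Furthermore, in the limit $\nu \to 0$,
  \begin{equation*}
    \sup_{t \in [t_0, 0)} \big\|(u^\nu - \uapp)(t, \cdot)\big\|_{\C^{1/2}} \to 0
    \quad \text{and} \quad
    \sup_{t \in [t_0, 0)} \|u^\nu(t, \cdot)\|_{\C^{1/2}} \to \infty.
  \end{equation*}
\end{theorem}
\begin{remark}
  We prove somewhat more.
  By Theorem~\ref{thm:main}, the error has size $\bigO(\nu^{(K + 2 - 3\gamma)/5})$ in $\C^\gamma$ for every $\gamma \in [0, (K + 2)/3]$.
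  The endpoint case is predicted, but not proved, in the remark after \cite[Theorem~5.1]{CG}.
\end{remark}
We also recover the sharp rate in the inviscid limit found in \cite{CG}.
\begin{corollary}
  \label{cor:rate}
  Assume \ref{H1}--\ref{H4}.
  There is a constant $C(\mr{u}) \geq 1$ such that
  \begin{equation*}
    C(\mr{u})^{-1} \nu^{1/4} \leq \|u^\nu - u^0\|_{L^\infty([t_0, 0) \times \R)} \leq C(\mr{u}) \, \nu^{1/4} \quad \text{for all } \nu \in (0, 1].
  \end{equation*}
\end{corollary}
Apart from calculus and the method of characteristics, the only result we quote is Hopf's formula \eqref{eq:Hopf}.

\subsection{Related works}

\subsubsection*{Cole--Hopf asymptotics}
The use of Hopf's formula near shock formation is not new.
Il'in identified the leading inner term as the logarithmic derivative of a Pearcey-type integral; see the account of Dubrovin and Elaeva~\cite{DE}.
Zakharov~\cite{Zakharov} used the transformation to find asymptotic solutions near singular points of several types.
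Chaturvedi and Graham use it to compute their leading inner term, and they anticipate that a detailed Cole--Hopf analysis would give results like theirs.
Our contribution is to organize the argument around joint smoothness, so that no term of either expansion has to be computed or estimated individually.

\subsubsection*{Matching as smoothness}
The idea that a matched expansion expresses regularity at the corner of a blown-up space comes from the work of Melrose; Grieser~\cite{Grieser} gives an introduction.
We borrow this point of view but need none of its machinery.
We also use Whitney's observation~\cite{Whitney} that a smooth even function of $\delta$ is a smooth function of $\delta^2$, and the $L^1$ contraction argument of Kru\v{z}kov~\cite{Kruzkov}.
Both are proved below in the form we need.

\subsubsection*{Recent developments}
Anderson, Chaturvedi, and Graham~\cite{ACG} have extended the matched expansion to systems.
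Wang, Yang, and Zhang~\cite{WYZ} have continued it past shock formation for Burgers; before the shock, they rely on the construction and energy method of \cite{CG}.
Bressan, Caravenna, and Shen~\cite{BCS} prove locally uniform convergence to the leading inner profile for uniformly convex fluxes.

\subsection{Future directions}
Theorem~\ref{thm:rough} is a statement about Burgers before the shock, and our proof uses both restrictions.
Hopf's formula is unavailable for other fluxes, which the methods of \cite{Ilin90, CG, ACG} are designed to accommodate.
Moreover, the phase in that formula ceases to be convex when $t > 0$.
It would be interesting to find a substitute for Proposition~\ref{prop:smooth} in either setting.

\subsection{Organization}
Section~\ref{sec:overview} defines the expansions and explains the strategy.
Section~\ref{sec:smooth} proves the smoothness of the rescaled solution.
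We read off the outer and inner expansions in Sections~\ref{sec:outer} and~\ref{sec:inner}, and we combine them in Section~\ref{sec:approx}.

\section{Proof overview}
\label{sec:overview}

\subsection{Notation}
We write $f \lesssim g$ or $f = \bigO(g)$ if $|f| \leq Cg$, and $f \asymp g$ if $f \lesssim g \lesssim f$.
The constant may depend on $\mr{u}$, on the cutoff $\vartheta$ below, and on fixed indices such as $i, k, \ell, K, \gamma$.
It never depends on the variables $\lambda, \nu, t, x$.
The symbols $\vee$ and $\wedge$ denote maximum and minimum.
A function on a domain with boundary is \emph{smooth} if it is smooth in the interior and all its partial derivatives extend continuously to the domain.
If $\gamma = j + \sigma$ with $j \in \Z_{\geq 0}$ and $\sigma \in [0, 1)$, the $\C^\gamma$ norm is the $\C^j$ norm plus, when $\sigma > 0$, the $\sigma$-H\"older seminorm of the $j$th derivative.

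\subsection{Inviscid structure}
Call a function $f$ on the past half-plane \emph{$m$-homogeneous} if $f(\mu^2 t, \mu^3 x) = \mu^m f(t, x)$ for all $\mu > 0$.
Let $\beta_3 \coloneqq t_0^4 \mr{u}'''(0)/6 > 0$.
For $t \leq 0$, define the real-valued functions $\cub$ and $\dist$ by
\begin{equation*}
  t \cub - \beta_3 \cub^3 = x \quad \text{and} \quad \dist \coloneqq \big(|t| + 3 \beta_3 \cub^2\big)^{1/2}.
\end{equation*}
The first is the leading part of $u^0$ near the origin, and the second measures distance from the origin.
Both are $1$-homogeneous and continuous.
Away from the origin, $\dist$ is smooth and positive.
Hence
\begin{equation}
  \label{eq:dist}
  \dist \asymp |t|^{1/2} + |x|^{1/3}.
\end{equation}

\subsection{Outer expansion}
The outer terms are $\uo{0} \coloneqq u^0$ and, for $k \geq 1$, the smooth solutions on $[t_0, 0) \times \R$ of
\begin{equation}
  \label{eq:outer}
  \partial_t \uo{k} + \frac{1}{2} \sum_{k' + k'' = k} \partial_x\big(\uo{k'} \uo{k''}\big) = \partial_x^2 \uo{k - 1}, \quad \uo{k}(t_0, \cdot) = 0.
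\end{equation}
Their \emph{homogeneous components} are $(\ell + 1 - 4k)$-homogeneous functions $u_{k, \ell}$ such that, for all $k, L \in \Z_{\geq 0}$,
\begin{equation}
  \label{eq:components}
  \uo{k} - \sum_{\ell = 0}^L u_{k, \ell} = \bigO\big(\dist^{L + 2 - 4k}\big) \quad \text{as } \dist \to 0.
\end{equation}

\subsection{Inner expansion}
The inner terms $\Ui{\ell}(T, X)$ are smooth solutions on $\{T < 0\}$ of
\begin{equation}
  \label{eq:inner}
  \partial_T \Ui{\ell} + \frac{1}{2} \sum_{\ell' + \ell'' = \ell} \partial_X\big(\Ui{\ell'} \Ui{\ell''}\big) = \partial_X^2 \Ui{\ell}.
\end{equation}
They are selected by a matching condition: for all $i, K, \ell \in \Z_{\geq 0}$,
\begin{equation}
  \label{eq:matching}
  \partial_X^i \Big(\Ui{\ell} - \sum_{k = 0}^K u_{k, \ell}\Big) = \bigO\big(\dist^{\ell - 3 - 4K - 3i}\big) \quad \text{as } \dist \to \infty,
\end{equation}
where all functions are evaluated at $(T, X)$.

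The terms used in \cite{CG} have the properties \eqref{eq:outer}--\eqref{eq:matching}; see Section~3.4 and Proposition~4.2 there.
We prove independently that terms with these properties exist and are unique.
Our expansions are therefore the same as theirs.

\subsection{An approximate solution}
Define the partial sums
\begin{equation*}
  \uo{[K]} \coloneqq \sum_{k = 0}^K \nu^k \uo{k}
  \quad \text{and} \quad
  \ui{[K]}(t, x) \coloneqq \sum_{\ell = 0}^K \nu^{(\ell + 1)/4} \Ui{\ell}\big(\nu^{-1/2} t, \nu^{-3/4} x\big).
\end{equation*}
Fix a smooth function $\vartheta \colon [0, \infty) \to [0, 1]$ equal to $1$ on $[0, 1]$ and to $0$ on $[2, \infty)$.
Then
\begin{equation}
  \label{eq:uapp}
  \uapp \coloneqq \theta \ui{[K]} + (1 - \theta) \uo{[K]} \quad \text{for } \theta \coloneqq \vartheta\big(\nu^{-1/5} \dist\big).
\end{equation}

\subsection{Strategy}
We let the scale of the blow-up vary independently of the viscosity, and study
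\begin{equation}
  \label{eq:W}
  W(\lambda, \nu, t, x) \coloneqq \lambda^{-1} u^{\lambda^4 \nu}\big(\lambda^2 t, \lambda^3 x\big).
\end{equation}
We show that $W$ is smooth up to $\lambda = 0$ and $\nu = 0$, except where $\nu = t = x = 0$.
The Taylor series of $W$ in $\nu$ at $\lambda = 1$ is then the outer expansion, and its Taylor series in $\lambda$ is the inner expansion.
The two match because mixed partial derivatives commute.
Each comes with a Taylor remainder that compares it directly with $u^\nu$, so no stability estimate is required.

\section{The rescaled solution}
\label{sec:smooth}

Define
\begin{equation*}
  \Omega \coloneqq \big\{(\lambda, \nu, t, x) \mid \lambda \geq 0, \; \nu \geq 0, \; t \leq 0, \; \lambda^2 t \geq t_0, \; (\nu, t, x) \neq 0\big\}
\end{equation*}
and the weight $\rho \coloneqq \dist(t, x) \vee \nu^{1/4}$.
Formula \eqref{eq:W} defines $W$ on the interior of $\Omega$, which is dense in $\Omega$.
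\begin{proposition}
  \label{prop:smooth}
  The function $W$ extends smoothly to $\Omega$.
  For each $R > 0$ and $i, k, \ell \in \Z_{\geq 0}$,
  \begin{equation}
    \label{eq:key}
    \big|\partial_\lambda^\ell \partial_\nu^k \partial_x^i W\big| \lesssim_R \rho^{1 + \ell - 4k - 3i} \quad \text{on } \Omega \cap \{\lambda \rho \leq R\}.
  \end{equation}
  If $k \geq 1$, we also have
  \begin{equation}
    \label{eq:key-global}
    \big|\partial_\nu^k \partial_x^i W\big| \lesssim (\rho \wedge 1)^{1 - 4k - 3i} \quad \text{on } \Omega \cap \{\lambda = 1, \, \nu \leq 1\}.
  \end{equation}
\end{proposition}
Before the proof, we write $W$ as an average with a convex phase, and we record when such averages are smooth.

\subsection{Hopf's formula}
Given functions $A$ and $h$ on $\R$, let
\begin{equation*}
  \langle A \rangle_h \coloneqq \frac{\int_\R A e^{-h}}{\int_\R e^{-h}}.
\end{equation*}
This average is unchanged if we add a constant to $h$ or make an affine change of the integration variable.
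By \cite{Hopf}, for $\nu > 0$ and $t > t_0$,
\begin{equation}
  \label{eq:Hopf}
  u^\nu(t, x) = \langle \mr{u} \rangle_\Phi \quad \text{with} \quad \Phi(y) \coloneqq \frac{(x - y)^2}{4 \nu (t - t_0)} + \frac{1}{2\nu} \int_0^y \mr{u}.
\end{equation}
Indeed, $u^\nu = -2\nu \partial_x \log \phi$, where $\partial_t \phi = \nu \partial_x^2 \phi$ and $\phi(t_0, x) = \exp\big(-\frac{1}{2\nu} \int_0^x \mr{u}\big)$.
Observe that
\begin{equation*}
  2\nu (t - t_0) \Phi'(y) = y + (t - t_0) \mr{u}(y) - x.
\end{equation*}

We now substitute $(\lambda^4 \nu, \lambda^2 t, \lambda^3 x, \lambda y)$ for $(\nu, t, x, y)$.
Let $s \coloneqq \lambda^2 t - t_0$, which is nonnegative on $\Omega$, and set
\begin{equation*}
  f_\lambda(y) \coloneqq \lambda^{-1} \mr{u}(\lambda y) \quad \text{and} \quad \chi_\lambda(t, y) \coloneqq \lambda^{-3}\big[\lambda y + s \mr{u}(\lambda y)\big].
\end{equation*}
In the interior of $\Omega$, \eqref{eq:Hopf} becomes
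\begin{equation}
  \label{eq:W-average}
  W = \langle f_\lambda \rangle_H \quad \text{with} \quad H(y) \coloneqq \frac{1}{2 \nu s} \int_0^y \big[\chi_\lambda(t, z) - x\big] \dd z.
\end{equation}

The negative powers of $\lambda$ in $f_\lambda$ and $\chi_\lambda$ are removable.
Because $\mr{u}(0) = \mr{u}''(0) = 0$ and $\mr{u}'(0) = 1/t_0$, Taylor's formula gives
\begin{equation*}
  g_\lambda(y) \coloneqq \lambda^{-3}\big[\lambda y - t_0 \mr{u}(\lambda y)\big] = \frac{|t_0| y^3}{2} \int_0^1 (1 - r)^2 \, \mr{u}'''(r \lambda y) \dd r.
\end{equation*}
The right side is smooth in $(\lambda, y) \in \R^2$.
By \ref{H2}, each of its derivatives is bounded by a polynomial in $|y|$, locally uniformly in $\lambda$.
The same is true of
\begin{equation}
  \label{eq:f-chi}
  f_\lambda(y) = \frac{y - \lambda^2 g_\lambda(y)}{t_0} \quad \text{and} \quad \chi_\lambda(t, y) = \frac{-t y + s g_\lambda(y)}{|t_0|},
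\end{equation}
locally uniformly in $(\lambda, t)$.

For every $\lambda \geq 0$, we have $g_\lambda'(y) > 0$ when $y \neq 0$, and $g_\lambda(\pm\infty) = \pm\infty$.
If $\lambda > 0$, this follows from \ref{H2} and \ref{H3}, since $\lambda^2 g_\lambda'(y) = 1 - t_0 \mr{u}'(\lambda y)$.
If $\lambda = 0$, it follows from \ref{H4}, since $g_0(y) = \beta_3 |t_0|^{-3} y^3$.
On $\Omega$, the coefficients $-t$ and $s$ in \eqref{eq:f-chi} are nonnegative and never vanish together.
Therefore
\begin{equation}
  \label{eq:monotone}
  \begin{gathered}
    \chi_\lambda(t, \cdot) \text{ is an increasing bijection of } \R \text{ fixing } 0,\\
    \text{and } \partial_y \chi_\lambda(t, y) > 0 \text{ unless } t = y = 0.
  \end{gathered}
\end{equation}
In particular, the phase $H$ is convex.

\subsection{Convex phases}
\begin{lemma}
  \label{lem:average}
  Let $A(p, w)$ and $h(p, w)$ be smooth in $w \in \R$ and a parameter $p \in P \subset \R^n$.
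  Suppose that:
  \begin{enumerate}[label = \textup{(\alph*)}]
  \item \label{item:tame}
    each $p$-derivative of $A$ and $h$, including those of order zero, is bounded by a polynomial in $|w|$ independent of $p$;
  \item \label{item:convex}
    $h(p, \cdot)$ is convex, $h(p, 0) = 0$, and $h(p, \pm w_0) \geq c$ for some $w_0, c > 0$ independent of $p$.
  \end{enumerate}
  Then $p \mapsto \langle A(p, \cdot) \rangle_{h(p, \cdot)}$ is smooth on $P$, and each of its derivatives is bounded.
\end{lemma}
\begin{proof}
  By \ref{item:convex}, $h \geq c|w|/w_0$ when $|w| \geq w_0$.
  By \ref{item:tame}, $h$ is uniformly bounded when $|w| \leq w_0$.
  Thus $e^{-h} \lesssim e^{-c|w|/w_0}$ and $\int e^{-h} \dd w \gtrsim 1$.
  Every $p$-derivative of $Ae^{-h}$ or $e^{-h}$ is now bounded by a fixed polynomial times $e^{-c|w|/w_0}$.
  We may therefore differentiate under both integrals, and the quotient rule finishes the proof.
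\end{proof}

\subsection{Smoothness and scaling}
\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
  If $t = x = 0$ at a point of $\Omega$, then $\nu > 0$ and $s = |t_0|$.
  So the relatively open sets $\{\nu s > 0\}$ and $\{(t, x) \neq 0\}$ cover $\Omega$.
  We extend $W$ smoothly to each; the extensions agree by density.
  \smallskip

  \noindent\textbf{Step 1: $\nu s > 0$.}
  Fix a point in this set.
  By \eqref{eq:monotone}, the phase $H$ in \eqref{eq:W-average} is convex and tends to $+\infty$ as $|y| \to \infty$.
  Choose $w_0$ with $H(\pm w_0) > 1$.
  This inequality persists at nearby points, so Lemma~\ref{lem:average} applies in a small neighborhood.
  \smallskip

  \noindent\textbf{Step 2: $(t, x) \neq 0$.}
  Let $a(\lambda, t, x)$ solve $\chi_\lambda(t, a) = x$.
  By \eqref{eq:monotone}, $a$ is well defined, $(t, a) \neq 0$, and $\partial_y \chi_\lambda(t, a) > 0$.
  So $a$ is smooth by the implicit function theorem.
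  In \eqref{eq:W-average}, put $y = a + \delta w$ with $\delta = \sqrt{2 \nu s}$.
  Since $H'(a) = 0$, Taylor's formula gives
  \begin{equation*}
    H(a + \delta w) - H(a) = w^2 \int_0^1 (1 - r) \, \partial_y \chi_\lambda(t, a + r \delta w) \dd r \eqqcolon h(w).
  \end{equation*}
  The last expression makes sense for every $\delta \in \R$, and we now regard $\delta$ as a free parameter.
  The function $h$ is convex because $h''(w) = \partial_y \chi_\lambda(t, a + \delta w) \geq 0$.
  Also, $h(\pm 1) > 0$, because the integrand is continuous, nonnegative, and positive at $r = 0$.
  Hence Lemma~\ref{lem:average} applies locally with $w_0 = 1$, and
  \begin{equation*}
    F(\delta, \lambda, t, x) \coloneqq \big\langle f_\lambda(a + \delta \, \cdot) \big\rangle_h
  \end{equation*}
  is smooth.

  The substitution $w \mapsto -w$ shows that $F$ is even in $\delta$.
  Suppressing the other variables, define
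  \begin{equation*}
    DF(\delta) \coloneqq \frac{1}{2} \int_0^1 F''(r \delta) \dd r.
  \end{equation*}
  This function is again smooth and even, and it equals $F'(\delta)/(2\delta)$ for $\delta \neq 0$.
  By induction, $\partial_\varepsilon^k [F(\sqrt{\varepsilon})] = (D^k F)(\sqrt{\varepsilon})$.
  Since $D$ commutes with derivatives in $(\lambda, t, x)$, we see that $F(\sqrt{\varepsilon}, \lambda, t, x)$ is smooth up to $\varepsilon = 0$.
  Thus $W = F(\sqrt{2 \nu s}, \lambda, t, x)$ is smooth on $\Omega \cap \{(t, x) \neq 0\}$.
  We note for later use that
  \begin{equation}
    \label{eq:W-inviscid}
    W(\lambda, 0, t, x) = f_\lambda\big(a(\lambda, t, x)\big).
  \end{equation}

  \noindent\textbf{Step 3: scaling.}
  By \eqref{eq:W},
  \begin{equation*}
    W(\lambda, \nu, t, x) = \mu W\big(\mu \lambda, \mu^{-4} \nu, \mu^{-2} t, \mu^{-3} x\big) \quad \text{for all } \mu > 0.
  \end{equation*}
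  Hence $Z \coloneqq \partial_\lambda^\ell \partial_\nu^k \partial_x^i W$ satisfies
  \begin{equation}
    \label{eq:scaling}
    Z(\lambda, \nu, t, x) = \mu^{1 + \ell - 4k - 3i} Z\big(\mu \lambda, \mu^{-4} \nu, \mu^{-2} t, \mu^{-3} x\big) \quad \text{on } \Omega.
  \end{equation}
  Take $\mu = \rho(\nu, t, x)$.
  If $\lambda \rho \leq R$, the point on the right lies in the set $\Omega \cap \{\lambda \leq R, \, \rho = 1\}$, which is compact by \eqref{eq:dist}.
  The continuous function $Z$ is bounded there, and \eqref{eq:key} follows.
  \smallskip

  \noindent\textbf{Step 4: large $x$.}
  Let $\lambda = 1$ and $\nu \leq 1$, so that $\sqrt{2 \nu s} \leq \delta_0 \coloneqq \sqrt{2|t_0|}$.
  Set $R_0 \coloneqq \mr{L} + \delta_0 + |t_0| \|\mr{u}\|_\infty + 1$.
  If $|x| \leq R_0$, then $\rho \lesssim 1$, and \eqref{eq:key-global} follows from \eqref{eq:key}.

  Suppose $|x| \geq R_0$ and $|\delta| \leq \delta_0$.
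  Since $x = a + s \mr{u}(a)$, we have $|a| > \mr{L} + \delta_0$.
  Then \ref{H2} yields $a = x - s \mr{c}$ and $h(\pm 1) = 1/2$.
  Moreover, all derivatives of $f_1 = \mr{u}$ and $\partial_y \chi_1 = 1 + s \mr{u}'$ are bounded.
  So Lemma~\ref{lem:average} applies on this whole set of parameters $(\delta, t, x)$, and all derivatives of $F$ in these variables are bounded there.
  Thus
  \begin{equation*}
    \partial_\nu^k \partial_x^i W = (2s)^k \big(D^k \partial_x^i F\big)\big(\sqrt{2 \nu s}\big)
  \end{equation*}
  is bounded.
  The exponent in \eqref{eq:key-global} is negative, so the proof is complete.
\end{proof}
The rescaling \eqref{eq:W} preserves the Burgers equation.
By continuity,
\begin{equation}
  \label{eq:W-PDE}
  \partial_t W + W \partial_x W = \nu \partial_x^2 W \quad \text{on all of } \Omega.
\end{equation}

\section{The outer expansion}
\label{sec:outer}

We first expand $W$ in $\nu$.
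\begin{proposition}
  \label{prop:outer}
  The outer terms and their homogeneous components exist and are unique.
  They are given by
  \begin{equation}
    \label{eq:outer-formula}
    \uo{k} = \frac{1}{k!} \partial_\nu^k W(1, 0, \cdot, \cdot)
    \quad \text{and} \quad
    u_{k, \ell} = \frac{1}{k! \, \ell!} \partial_\lambda^\ell \partial_\nu^k W(0, 0, \cdot, \cdot).
  \end{equation}
  Moreover, for all $i, K \in \Z_{\geq 0}$ and $\nu \in (0, 1]$,
  \begin{equation}
    \label{eq:outer-error}
    \big|\partial_x^i \big(u^\nu - \uo{[K]}\big)\big| \lesssim \nu^{K + 1} (\dist \wedge 1)^{-4K - 3 - 3i} \quad \text{on } [t_0, 0) \times \R.
  \end{equation}
\end{proposition}
\begin{proof}
  By \eqref{eq:W-inviscid}, $W(1, 0, t, x) = \mr{u}(a)$ with $a + (t - t_0) \mr{u}(a) = x$.
  This is $u^0(t, x)$.
  Now differentiate \eqref{eq:W-PDE} and the identity $W(1, \nu, t_0, \cdot) = \mr{u}$ in $\nu$ at $(\lambda, \nu) = (1, 0)$.
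  We find that the functions in \eqref{eq:outer-formula} solve \eqref{eq:outer}.
  Given the earlier terms, \eqref{eq:outer} is a linear ODE for $\uo{k}$ along the characteristics of $u^0$, so its solution is unique.

  The difference $u^\nu - \uo{[K]}$ is thus the remainder in the Taylor expansion of $W(1, \cdot, t, x)$ on $[0, \nu]$.
  Since $\rho \geq \dist$, \eqref{eq:outer-error} follows from \eqref{eq:key-global} with $k = K + 1$.

  By \eqref{eq:scaling}, the function $u_{k, \ell}$ in \eqref{eq:outer-formula} is $(\ell + 1 - 4k)$-homogeneous.
  The left side of \eqref{eq:components} is the remainder in the Taylor expansion of $\frac{1}{k!} \partial_\nu^k W(\cdot, 0, t, x)$ on $[0, 1]$.
  Here $\rho = \dist$, so \eqref{eq:key} with $\ell = L + 1$ gives \eqref{eq:components}.
  Finally, an $m$-homogeneous function that is $\bigO(\dist^{m + 1})$ near the origin must vanish.
  By induction on $\ell$, the components are unique.
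\end{proof}
We note that $f_0(t_0 \zeta) = \zeta$ and $\chi_0(t, t_0 \zeta) = t \zeta - \beta_3 \zeta^3$.
So \eqref{eq:W-inviscid} gives $u_{0, 0} = \cub$.

\section{The inner expansion}
\label{sec:inner}

We next expand $W$ in $\lambda$.
\begin{proposition}
  \label{prop:inner}
  The inner terms exist and are unique.
  They are given by
  \begin{equation}
    \label{eq:inner-formula}
    \Ui{\ell} = \frac{1}{\ell!} \partial_\lambda^\ell W(0, 1, \cdot, \cdot).
  \end{equation}
  Moreover, for all $i, K \in \Z_{\geq 0}$ and $\nu \in (0, 1]$,
  \begin{equation}
    \label{eq:inner-error}
    \big|\partial_x^i \big(u^\nu - \ui{[K]}\big)\big| \lesssim \rho^{K + 2 - 3i} \quad \text{on } \big([t_0, 0) \times \R\big) \cap \{\dist \leq 2\}.
  \end{equation}
\end{proposition}
\begin{proof}
  Define $\Ui{\ell}$ by \eqref{eq:inner-formula}.
  Differentiating \eqref{eq:W-PDE} in $\lambda$ at $(\lambda, \nu) = (0, 1)$, we obtain \eqref{eq:inner}.
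  By \eqref{eq:outer-formula}, the difference in \eqref{eq:matching} is the remainder in the Taylor expansion of $\frac{1}{\ell!} \partial_\lambda^\ell W(0, \cdot, T, X)$ on $[0, 1]$.
  When $\dist \geq 1$, we have $\rho = \dist$ and $\lambda \rho = 0$ along this segment.
  So \eqref{eq:key} with $k = K + 1$ gives \eqref{eq:matching}.

  Next, \eqref{eq:scaling} with $\mu = \nu^{1/4}$ shows that
  \begin{equation*}
    \ui{[K]}(t, x) = \sum_{\ell = 0}^K \frac{1}{\ell!} \partial_\lambda^\ell W(0, \nu, t, x).
  \end{equation*}
  Hence $u^\nu - \ui{[K]}$ is the remainder in the Taylor expansion of $W(\cdot, \nu, t, x)$ on $[0, 1]$.
  Now \eqref{eq:inner-error} follows from \eqref{eq:key} with $\ell = K + 1$ and $R = 2$.

  It remains to prove uniqueness.
  Suppose $(\tilde{U}_\ell)_{\ell \geq 0}$ is a different family satisfying \eqref{eq:inner} and \eqref{eq:matching}.
  Let $\ell$ be the least index for which $V \coloneqq \tilde{U}_\ell - \Ui{\ell}$ is not identically zero.
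  Whether or not $\ell = 0$, \eqref{eq:inner} yields
  \begin{equation*}
    \partial_T V + \partial_X(bV) = \partial_X^2 V \quad \text{for } b \coloneqq \tfrac{1}{2}\big(\tilde{U}_0 + \Ui{0}\big).
  \end{equation*}
  Multiplying by $V (V^2 + \varepsilon^2)^{-1/2}$ and sending $\varepsilon \to 0$, we find
  \begin{equation*}
    \partial_T |V| + \partial_X(b|V|) \leq \partial_X^2 |V|
  \end{equation*}
  in the sense of distributions.
  By \eqref{eq:matching}, $|b| \lesssim \dist$ and $|V| \lesssim \dist^{-6}$ outside a bounded set.
  Thus $(1 + |b|)|V|$ is integrable on each strip $[T_1, T_2] \times \R$ with $T_1 < T_2 < 0$.
  Testing against $\vartheta(|X|/n)$ and sending $n \to \infty$, we obtain
  \begin{equation*}
    \|V(T_2, \cdot)\|_{L^1} \leq \|V(T_1, \cdot)\|_{L^1}.
  \end{equation*}
  By \eqref{eq:dist}, the right side is $\bigO(|T_1|^{-3/2})$ as $T_1 \to -\infty$.
  Hence $V \equiv 0$, a contradiction.
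\end{proof}
\begin{remark}
  Setting $(\lambda, \nu) = (0, 1)$ and $y = t_0 \zeta$ in \eqref{eq:W-average}, we find
  \begin{equation*}
    \Ui{0}(T, X) = -2 \partial_X \log \int_\R \exp\Big(-\frac{\beta_3}{8} \zeta^4 + \frac{1}{4} T \zeta^2 - \frac{1}{2} X \zeta\Big) \dd \zeta.
  \end{equation*}
  This is Il'in's profile, which is also derived in \cite[Appendix~A]{CG}.
\end{remark}

\section{The approximate solution}
\label{sec:approx}

We can now state the precise form of the main result.
\begin{theorem}
  \label{thm:main}
  Assume \ref{H1}--\ref{H4}, let $u^\nu$ solve \eqref{eq:Burgers} and \eqref{eq:data}, and define $\uapp$ by \eqref{eq:uapp}.
  For each $K \in \Z_{\geq 0}$ and $\gamma \in [0, (K + 2)/3]$, there is a constant $C(K, \gamma, \mr{u})$ such that for all $\nu \in (0, 1]$,
  \begin{equation*}
    \sup_{t \in [t_0, 0)} \big\|(u^\nu - \uapp)(t, \cdot)\big\|_{\C^\gamma(\R)} \leq C(K, \gamma, \mr{u}) \, \nu^{(K + 2 - 3\gamma)/5}.
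  \end{equation*}
\end{theorem}
\begin{proof}
  Write $v \coloneqq u^\nu - \uapp$, so that
  \begin{equation*}
    v = \theta \big(u^\nu - \ui{[K]}\big) + (1 - \theta)\big(u^\nu - \uo{[K]}\big).
  \end{equation*}
  Let $d \coloneqq \dist \wedge 1$.
  We claim that for every integer $i \geq \gamma$,
  \begin{equation}
    \label{eq:pointwise}
    |\partial_x^i v| \lesssim \nu^{(K + 2 - 3\gamma)/5} \, d^{-3(i - \gamma)} \quad \text{on } [t_0, 0) \times \R.
  \end{equation}

  Where $\dist < \nu^{1/5}$, we have $\theta = 1$ and $d \leq \rho \leq \nu^{1/5}$.
  The bound in \eqref{eq:inner-error} equals $\rho^{K + 2 - 3\gamma} \rho^{-3(i - \gamma)}$, and \eqref{eq:pointwise} follows.

  Where $\dist > 2 \nu^{1/5}$, we have $\theta = 0$ and $d \geq \nu^{1/5}$.
  The bound in \eqref{eq:outer-error} equals $\nu^{K + 1} d^{-4K - 3 - 3\gamma} d^{-3(i - \gamma)}$, and \eqref{eq:pointwise} follows again.

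  In the remaining zone, $d \asymp \rho \asymp \nu^{1/5}$.
  By \eqref{eq:outer-error} and \eqref{eq:inner-error}, the $j$th spatial derivatives of both remainders are $\bigO(\nu^{(K + 2 - 3j)/5})$.
  Also, $\theta = (\vartheta \circ \dist)(\nu^{-2/5} t, \nu^{-3/5} x)$, where $\vartheta \circ \dist$ is smooth with compact support in $\{t \leq 0\}$.
  So $|\partial_x^j \theta| \lesssim \nu^{-3j/5}$.
  The Leibniz rule gives $|\partial_x^i v| \lesssim \nu^{(K + 2 - 3i)/5}$, which is \eqref{eq:pointwise} in this zone.

  Now write $\gamma = j + \sigma$ with $j \in \Z_{\geq 0}$ and $\sigma \in [0, 1)$.
  For each $i \leq j$, we apply \eqref{eq:pointwise} with $i$ in place of $\gamma$.
  This bounds the $\C^j$ norm of $v(t, \cdot)$ by a multiple of $\nu^{(K + 2 - 3j)/5} \leq \nu^{(K + 2 - 3\gamma)/5}$.
  If $\sigma > 0$, we also take $i = j + 1$ in \eqref{eq:pointwise}.
  Since $d^3 \gtrsim |x| \wedge 1$ by \eqref{eq:dist},
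  \begin{equation*}
    |\partial_x^{j + 1} v| \lesssim \nu^{(K + 2 - 3\gamma)/5} (|x| \wedge 1)^{\sigma - 1}.
  \end{equation*}
  The integral of $(|x| \wedge 1)^{\sigma - 1}$ over any interval of length $r \leq 1$ is $\bigO(r^\sigma)$.
  This controls the H\"older quotients of $\partial_x^j v$ at distances at most $1$, and the $\C^j$ bound controls the rest.
\end{proof}

The statements in the introduction follow quickly.
\begin{proof}[Proof of Theorem~\ref{thm:rough}]
  The two bounds on $u^\nu - \uapp$ are the cases $\gamma = 0$ and $\gamma = 1/2$ of Theorem~\ref{thm:main}.
  It remains to show that the $\C^{1/2}$ norm of $u^\nu$ diverges.

  By \eqref{eq:matching}, $\Ui{0} - \cub \to 0$ at infinity.
  So there exists $X$ with $\Ui{0}(-1, X) \neq \Ui{0}(-1, 0)$.
  Let $\lambda = \nu^{1/4}$.
  For small $\nu$, \eqref{eq:W} gives
  \begin{equation*}
    u^\nu(-\lambda^2, \lambda^3 X) - u^\nu(-\lambda^2, 0) = \lambda \big[W(\lambda, 1, -1, X) - W(\lambda, 1, -1, 0)\big].
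  \end{equation*}
  The bracket has a nonzero limit as $\lambda \to 0$.
  Hence $\|u^\nu(-\lambda^2, \cdot)\|_{\C^{1/2}} \gtrsim \lambda^{1 - 3/2} = \nu^{-1/8}$ for small $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
  For $\nu \leq 1$, \eqref{eq:key-global} implies that $|\partial_\nu W(1, \nu, t, x)| \lesssim \nu^{-3/4}$.
  Integrating in $\nu$, we obtain the upper bound.

  For the lower bound, define
  \begin{equation*}
    \Delta(\lambda) \coloneqq \sup_{(t, x) \in [t_0, 0) \times \R} \big|W(\lambda, 1, t, x) - W(\lambda, 0, t, x)\big| \quad \text{for } \lambda \in [0, 1].
  \end{equation*}
  As $t \to 0^-$, $\partial_x W(\lambda, 1, t, 0)$ stays bounded by Proposition~\ref{prop:smooth}.
  On the other hand, \eqref{eq:f-chi} and \eqref{eq:W-inviscid} give $\partial_x W(\lambda, 0, t, 0) = 1/t$.
  So $\Delta(\lambda) > 0$ for every $\lambda \in [0, 1]$.
  As a supremum of continuous functions, $\Delta$ is lower semicontinuous, and therefore $\inf \Delta > 0$.
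  Finally, \eqref{eq:W} yields
  \begin{equation*}
    \|u^\nu - u^0\|_{L^\infty([t_0, 0) \times \R)} \geq \nu^{1/4} \Delta\big(\nu^{1/4}\big) \geq \nu^{1/4} \inf \Delta. \qedhere
  \end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG}
J.~Anderson, S.~Chaturvedi, and C.~Graham,
\emph{Shock formation in 1D conservation laws II: Vanishing viscosity},
arXiv:2506.17156 (2025).

\bibitem{BCS}
A.~Bressan, L.~Caravenna, and W.~Shen,
\emph{Local asymptotic patterns for viscous approximations of conservation laws},
arXiv:2605.00189 (2026).

\bibitem{CG}
S.~Chaturvedi and C.~Graham,
\emph{The inviscid limit of viscous Burgers at nondegenerate shock formation},
arXiv:2204.01170 (2022).

\bibitem{Cole}
J.~D. Cole,
\emph{On a quasi-linear parabolic equation occurring in aerodynamics},
Quart. Appl. Math. \textbf{9} (1951), 225--236.

\bibitem{DE}
B.~Dubrovin and M.~Elaeva,
\emph{On critical behavior in nonlinear evolutionary PDEs with small viscosity},
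arXiv:1301.7216 (2013).

\bibitem{GX}
J.~Goodman and Z.~Xin,
\emph{Viscous limits for piecewise smooth solutions to systems of conservation laws},
Arch. Rational Mech. Anal. \textbf{121} (1992), 235--265.

\bibitem{Grieser}
D.~Grieser,
\emph{Scales, blow-up and quasimode constructions},
arXiv:1607.04171 (2016).

\bibitem{Hopf}
E.~Hopf,
\emph{The partial differential equation $u_t + uu_x = \mu u_{xx}$},
Comm. Pure Appl. Math. \textbf{3} (1950), 201--230.

\bibitem{Ilin90}
A.~M. Il'in,
\emph{On the asymptotics of the solution of a problem with a small parameter},
Math. USSR-Izv. \textbf{34} (1990), 261--279.

\bibitem{Ilin92}
A.~M. Il'in,
\emph{Matching of asymptotic expansions of solutions of boundary value problems},
Transl. Math. Monogr. 102, Amer. Math. Soc., 1992.

\bibitem{Kruzkov}
S.~N. Kru\v{z}kov,
\emph{First order quasilinear equations in several independent variables},
Math. USSR-Sb. \textbf{10} (1970), 217--243.

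\bibitem{WYZ}
C.~Wang, Y.~Yang, and Z.~Zhang,
\emph{The inviscid limit of viscous Burgers through shock formation and development},
arXiv:2610.16420 (2026).

\bibitem{Whitham}
G.~B. Whitham,
\emph{Linear and nonlinear waves},
Wiley, 1974.

\bibitem{Whitney}
H.~Whitney,
\emph{Differentiable even functions},
Duke Math. J. \textbf{10} (1943), 159--160.

\bibitem{Zakharov}
S.~V. Zakharov,
\emph{Asymptotic solutions of a parabolic equation near singular points of $A$ and $B$ types},
Ural Math. J. \textbf{5} (2019), no.~1, 101--108.

\end{thebibliography}

\end{document}
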